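\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Proof of reentrant ferromagnetism in the site-random Cu$_c$Co$_{1-c}$ Ising alloy with nearest-neighbor exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quenched random mixture with ferromagnetic Co--Co and Cu--Co exchange and antiferromagnetic Cu--Cu exchange is the basic model for the reentrant ferromagnet stage-2 Cu$_c$Co$_{1-c}$Cl$_2$ graphite intercalation compound. We prove that its nearest-neighbor Ising version is reentrant. On hypercubic lattices of large dimension this holds for every Cu concentration $1/2<c<1$, on an open set of the three exchange constants. It also holds in two dimensions, on a pair of triangular layers with small $c$. The spontaneous magnetization is nearly saturated at intermediate temperatures. It is exactly zero at all low temperatures, where the spins remain frozen. The boundary between the two phases is obtained asymptotically in closed form.
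\end{abstract}

\maketitle

\section{INTRODUCTION}

A reentrant ferromagnet acquires a spontaneous magnetization on cooling and loses it on further cooling. Suzuki and Suzuki~\cite{SS} found this sequence in stage-2 Cu$_{0.93}$Co$_{0.07}$Cl$_2$ graphite intercalation compound (GIC), with transitions at $T_c=8.62$~K and $T_{RSG}=6.64$~K. They attributed it to competing exchange between randomly placed ions: the Co--Co and Cu--Co pairs are ferromagnetic, and the Cu--Cu pairs are antiferromagnetic. Their evidence comes from DC and AC susceptibility. It leaves open whether such a mixture can lose its magnetization on cooling in true equilibrium.

Site-random mixtures have been treated by mean-field and renormalization-group methods~\cite{Luttinger,FA}. A cluster-variational approximation gives a reentrant boundary for the binary Ising alloy~\cite{Ghatak}, and simulations indicate reentrance in a dilute Heisenberg magnet~\cite{Abiko}. The rigorous results known to us concern independent random \emph{bonds}. Carlson \emph{et al.}~\cite{Carlson} proved a reentrant bifurcation on the Bethe lattice. The closest work is that of Pei~\cite{Pei}, who gave a computer-assisted proof for a $\pm J$ model at one disorder strength. His lattice is $\Z^2$ with each bond replaced by a gadget of 20032 edges, and his cold phase is paramagnetic. We know of no proof for the binary alloy in finite dimension. There the bonds are correlated, only three exchange constants are available, and there is no Nishimori line.

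In the present paper we give such a proof. The lattices are undecorated, a whole interval of concentrations is covered, and the cold phase is frozen. We also locate the transition. The price is that one exchange constant must be large, and either the coordination number must be large or $c$ must be small. The models are defined in Sec.~\ref{model}. The theorem is stated and proved in Sec.~\ref{result}, and its relation to the compound is discussed in Sec.~\ref{dis}.

\section{\label{model}MODEL AND PROCEDURE}

Each site $x$ of a lattice $G$ of coordination number $z$ is independently Cu ($\xi_x=1$) with probability $c$ and Co ($\xi_x=-1$) otherwise. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y,\qquad \sigma_x=\pm1,
\end{equation}
and $\beta=1/T$. Bonds of one kind, called \emph{strong}, have a large coupling $D$. The others are \emph{weak}. A \emph{cluster} is a connected component of the strong bonds, possibly a single site. Each site carries a sign $\eta_x$ that is constant on clusters.

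(i) \textit{Model I: hypercubic alloy}. Here $G=\Z^a\times\Z_4^{d-a}$, with $2\le a\le d$ and $z=2d$. For $a=d$ this is the hypercubic lattice. For $a=2$ or $3$ it is a two- or three-dimensional lattice with a finite unit cell. The couplings are
\begin{equation}
J(\text{Cu--Co})=D,\qquad J(\text{Co--Co})=M>0,\qquad J(\text{Cu--Cu})=-j<0 .
\end{equation}
Put $\eta_x=(-1)^x\xi_x$, where $(-1)^x$ is the sublattice sign. A bond is strong exactly when its ends have the same $\eta$. The clusters are those of AB percolation~\cite{AW}. Let $n_1$ ($n_2$) be the mean fraction of bonds that are Co--Co (Cu--Cu) and have both ends in infinite clusters. These numbers depend only on $c$ and $G$. We parametrize $M$ by $\kappa$ through
\begin{equation}\label{kappa}
Mn_1=j\,(n_2+\kappa c^{2z}).
\end{equation}
We shall see that $M/j\to c^2/(1-c)^2$ as $d\to\infty$.

(ii) \textit{Model II: triangular bilayer}. Here $G$ consists of two triangular layers, one directly above the other, so $z=7$. The intraplanar couplings $J$ and interplanar couplings $J'$ are
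\begin{equation}
\begin{aligned}
J(\text{Co--Co})&=D,& J(\text{Cu--Co})&=j,& J(\text{Cu--Cu})&=-j,\\
J'(\text{Co--Co})&=\kappa c^2j,& 0\le J'(\text{Cu--Co})&\le c^2j,& J'(\text{Cu--Cu})&=-j .
\end{aligned}
\end{equation}
The strong bonds are the intraplanar Co--Co bonds. The sign $\eta_x=\pm1$ labels the layer.

Both lattices have the form $\Z^a\times F$ with $F$ a finite abelian group, and translations include those of $F$. The odd translations in Model I and the exchange of layers in Model II reverse $\eta$.

A \emph{state} is a translation-invariant joint law of $(\xi,\sigma)$ in which $\xi$ has the law above and $\sigma$, given $\xi$, has a Gibbs distribution. States exist by compactness. The spontaneous magnetization $m(T)$ is the largest value of $\E\sigma_0$ among all states. This is the usual limit of the magnetization in a uniform field decreasing to zero.

The four patterns $\sigma=\pm1$ and $\sigma=\pm\eta$ satisfy all strong bonds. We first show that the strong bonds form two well-connected networks. We then show that the pattern with the lower block free energy determines all states. Finally we compute that free energy in the two models.

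\section{\label{result}RESULT}

\subsection{Magnetic phase diagram ($\kappa$ vs $T$)}

Define
\begin{equation}\label{Phi}
\Phi(T)=\frac1K\artanh\!\big[\tanh K\,\tanh^2\!\big((z-1)K\big)\big],\qquad K=\frac jT .
\end{equation}
Then $0<\Phi<1$, with $\Phi\to1$ as $T\to0$ and $\Phi\to0$ as $T\to\infty$.

\begin{theorem}
Let $0<\varepsilon<1/2$. Consider either Model I with $1/2<c<1$ and $d\ge d_0(c,\varepsilon)$, or Model II with $0<c\le c_0(\varepsilon)$. For every $j>0$ and $T_{\max}<\infty$ there is $D_0$ such that the following hold for all $D\ge D_0$, $0<\kappa<1$ and $0<T\le T_{\max}$.

(i) If $\kappa\ge\Phi(T)+\varepsilon$, then $m(T)\ge1-\varepsilon$.

(ii) If $\kappa\le\Phi(T)-\varepsilon$, then $m(T)=0$. There is only one state. Given $\xi$, it is the equal mixture of two Gibbs measures $\langle\cdot\rangle_\pm$ related by spin reversal. Each has zero magnetization density, and the Edwards--Anderson parameter satisfies $q=\E\langle\sigma_x\rangle_+^2\ge1-\varepsilon$.

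Moreover, for $T>zD$ the Gibbs measure is unique, so that all spin expectations vanish.
\end{theorem}

Take any $\kappa$ between $\varepsilon$ and $1-\varepsilon$, and take $T_{\max}$ large. With the couplings held fixed, cooling then produces a paramagnet, a ferromagnet, and finally a frozen phase without magnetization that persists to $T\to0$.

The lower transition lies in the strip $|\kappa-\Phi(T)|<\varepsilon$. Convexity of $\artanh$ shows that $\Phi/\tanh^2((z-1)K)$ lies between $K^{-1}\tanh K$ and $1$. For large $z$ the transition is therefore at
\begin{equation}\label{TR}
T_R\simeq\frac{(z-1)j}{\artanh\sqrt\kappa}.
\end{equation}

The last assertion of the theorem follows from Dobrushin's criterion $\sup_x\sum_y\tanh(\beta|J_{xy}|)<1$~\cite{Georgii}. The rest of this section proves (i) and (ii).

\subsection{Connectivity of the strong bonds}

\emph{Distance} means graph distance in $G$. The \emph{diameter} of a set means the max-norm diameter of its projection to $\Z^a$. A bond changes the projection by at most one.

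For a large even $\ell$, divide $G$ into blocks $Q=(\ell k+[0,\ell)^a)\times F$, $k\in\Z^a$. Two blocks are adjacent if $|k-k'|_\infty=1$. Let $Q(t)$ be $Q$ enlarged by $t$ in each direction of $\Z^a$, and put $r=\lfloor\sqrt\ell\rfloor$. A cluster and its sites are \emph{small} if its diameter is less than $2r$, and \emph{large} otherwise. The coarse-graining follows the pattern of Pisztora~\cite{Pisztora}, but we prove the estimates that we need.

We use a fact about boundaries, in the form given by Tim\'ar~\cite{Timar}. Suppose that the cycles of a connected graph are generated mod~2 by triangles. Let $U$ be connected and let $C$ be a component of its complement. Then \emph{the vertices of $C$ adjacent to $U$ form a connected set}. Indeed, if they split into nonadjacent parts $B_1$ and $B_2$, the edges from $B_1$ to $U$ would meet every triangle, and hence every cycle, an even number of times. But a cycle that goes from $B_1$ to $B_2$ through $U$ and returns within $C$ contains exactly one such edge.

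The fact applies to the graph of blocks. It also applies to the graph $G^2$ joining sites at distance at most two, because the cycles of $G$ are generated by cycles of length at most four. The \emph{hull} of a finite connected set is the set together with the finite components of its complement. For a family of pairwise nonadjacent finite connected sets, we obtain two rules:
\begin{itemize}
\item[(H1)] Any two hulls are nested, or are disjoint and nonadjacent.
\item[(H2)] A path whose ends lie outside all hulls can be diverted along their outer boundaries so as to avoid all the sets.
\end{itemize}

Call a site $x$ \emph{sound} if two conditions hold. First, both values of $\eta$ occur within distance 1 of $x$. Second, any two sites within distance 3 of $x$ that have the same $\eta$ are joined by strong bonds within distance 10 of $x$.

\begin{lemma}\label{geom}
Suppose that a site is unsound with probability at most $(z+1)^{-23}$. With probability tending to one as $\ell\to\infty$, a block $Q$ has the following properties.

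(a) Every path in $Q(3r)$ of diameter at least $r$ contains a large site.

(b) Any two large sites of $Q(3r)$ with the same $\eta$ are joined by strong bonds within $Q(\ell/2)$.

(c) For every adjacent block $Q'$, the set $Q(3r)\cap Q'(3r)$ contains large sites with both values of $\eta$.
\end{lemma}

\begin{proof}
Call a $G^2$-component of unsound sites a defect. Suppose that a defect meeting $Q(\ell/2)$ has diameter at least $r$. It contains a $G^2$-path from some $x_0\in Q(\ell/2)$ to distance at least $r/2$. Let $x_{i+1}$ be the site following the last visit of this path to the ball of radius 20 about $x_i$. This gives unsound sites $x_0,\dots,x_n$, with $n=\lfloor(r/2-20)/22\rfloor$, whose mutual distances exceed 20 and whose consecutive distances are at most 22. Soundness is independent at such sites. The probability of such a sequence is therefore at most
\[
|Q(\ell/2)|\,(z+1)^{22n}(z+1)^{-23n}\longrightarrow0 .
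\]

We may thus assume that all defects meeting $Q(\ell/2)$, and hence their hulls, have diameter less than $r$. Call a site of $Q(4r)$ exposed if it lies in none of these hulls. By (H1), every path in $Q(4r)$ of diameter at least $r$ contains an exposed site. By (H2), any two exposed sites are joined by a $G^2$-path of sound sites in $Q(5r+2)$.

Fix a value of $\eta$. Choose a site with this value within distance 1 of each site of the path. Consecutive choices are joined by strong bonds, by soundness. Hence all sites with this value within distance 1 of exposed sites are joined inside $Q(\ell/2)$. Their cluster is large, since exposed sites occur near opposite faces of $Q$. This proves (a) and (c). A large site of $Q(3r)$ starts a strong path of diameter $r$ in $Q(4r)$. That path contains an exposed site, which proves (b).
\end{proof}

\subsection{Stability of the favored pattern}

The \emph{loose} clusters of $Q$ are the small clusters contained in $Q$. The other sites of $Q$ are \emph{fixed}. For a pattern $\tau\in\{\pm1,\pm\eta\}$ put
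\begin{equation}
Y_Q(\tau)=\sum_\sigma\exp\Big(\beta\sum_{\text{weak }\langle xy\rangle\subset Q}J_{xy}\sigma_x\sigma_y\Big),
\end{equation}
where $\sigma=\tau$ on the fixed sites and $\sigma$ is constant on each loose cluster. Note that $Y_Q(\tau)=Y_Q(-\tau)$ and that $Y_Q$ does not involve $D$. Let $\rho$ be the probability that a site lies in a finite cluster.

\begin{proposition}
Assume the hypothesis of Lemma~\ref{geom} and $\rho<1/4$. Let $\{\tau,\tau'\}=\{1,\eta\}$. Let $\mathcal P$ be a set of values of $T\le T_{\max}$ and of the weak couplings, the latter bounded in modulus by $W$. Suppose that for some $\gamma>0$, with probability tending to one as $\ell\to\infty$,
\begin{equation}\label{gap}
\ln Y_Q(\tau)-\ln Y_Q(\tau')\ge\gamma\beta|Q|\quad\text{throughout }\mathcal P .
\end{equation}
Then for each $0<\delta<1/2$ there is $D_0$ with the following property for $D\ge D_0$, throughout $\mathcal P$. Every state is a mixture of two laws $P^\pm$, which are Gibbs given $\xi$, are exchanged by spin reversal, and satisfy
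\begin{equation}\label{overlap}
\E^+[\tau_x\sigma_x]\ge1-2\rho-\delta .
\end{equation}
A translation fixes $P^\pm$ if it preserves $\tau$ and exchanges them if it reverses $\tau$.
\end{proposition}

\begin{proof}
Call $Q$ \emph{regular} if (a)--(c) and Eq.~(\ref{gap}) hold. This depends only on the ions in $Q(\ell)$, and it fails with probability $p_\ell\to0$.

Given $\sigma$, call $Q$ \emph{broken} if some strong bond in $Q(\ell/2)$ is unsatisfied. By (b) and (c), a regular unbroken block has a \emph{label}: the unique pattern that agrees with $\sigma$ on the large sites of $Q(3r)$. Adjacent labeled blocks have the same label, by (c). A block is \emph{good} if its label is $\pm\tau$ and \emph{wrong} if it is $\pm\tau'$. Below, $o(1)$ refers to $\ell\to\infty$ and is uniform in $D$ and over $\mathcal P$. We repeatedly use $\beta\ge1/T_{\max}$.

\textit{Step 1: cost of a set of blocks.} Let $\Gamma$ be a finite connected set of blocks, $N_{\rm irr}$ of them irregular. Prescribe for each regular block of $\Gamma$ whether it is broken, wrong or good. Let $N_{\rm b}$ and $N_{\rm w}$ count the first two kinds. Let $E$ be the event that these prescriptions hold and that all blocks outside $\Gamma$ and adjacent to it are good. Put $C=2zW+T_{\max}\ln2$, and take $2D\ge3^a(C+\gamma)|Q|$. We claim that every Gibbs measure $\mu$ satisfies
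\begin{equation}\label{cost}
\mu(E)\le\exp\big\{\beta|Q|\,[\,o(1)|\Gamma|+CN_{\rm irr}-\gamma N_{\rm b}-\gamma N_{\rm w}\,]\big\}.
\end{equation}

Let $C_0,C_1,\dots,C_k$ be the components of the complement of $\Gamma$, with $C_0$ infinite. On $E$, the blocks of $C_i$ adjacent to $\Gamma$ form a connected good set, so they have a common label $s_i\tau$. Fix the signs $s_i$ and the labels in $\Gamma$. The number of choices is $e^{O(|\Gamma|)}$, which is absorbed in the $o(1)$ term.

Let $R$ be the union of the blocks of $\Gamma$ and the small clusters meeting them. For a configuration $\omega$ outside $R$ compatible with these choices, obtain $\omega^*$ by reversing the spins in every $C_i\setminus R$ with $s_i\ne s_0$. This map is injective, changes finitely many spins, and preserves the weight of every bond not touching $R$. By the Gibbs property it suffices to bound $Z^E_R(\omega)/Z_R(\omega^*)$. Here $Z_R$ is the partition function of the bonds touching $R$, and $Z_R^E$ is its restriction to our event. We give a strong bond weight $1$ if satisfied and $e^{-2\beta D}$ otherwise.

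Consider the numerator. A broken block of $\Gamma$ has an unsatisfied strong bond. The ends of this bond lie in broken blocks equal or adjacent to that block, so they lie in $\Gamma$. Each bond serves at most $3^a$ blocks. We extract a factor $e^{-2\beta DN_{\rm b}/3^a}$ and bound the remaining strong weights by one.

Next remove the weak bonds not contained in a single block of $\Gamma$, and sum over the sites of $R$ outside those blocks. In each labeled block, reset to the label those small sites that are not loose. All sites involved lie within $2r$ of a face of a block, so these operations cost at most $e^{o(1)\beta|Q||\Gamma|}$. A labeled block then contributes at most $Y_Q(\text{label})$. Any other block contributes at most $(2e^{\beta zW})^{|Q|}$.

In the denominator, keep only configurations that are constant on each loose cluster of each block of $\Gamma$ and equal $s_0\tau$ on the rest of $R$. These satisfy all strong bonds inside $R$. A strong bond leaving $R$ belongs to a large cluster, and $\omega^*=s_0\tau$ at its outer end, so it is satisfied too. Hence
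\[
Z_R(\omega^*)\ge e^{-o(1)\beta|Q||\Gamma|}\prod_{Q\in\Gamma}Y_Q(\tau),\qquad Y_Q(\tau)\ge e^{-\beta zW|Q|}.
\]
Taking the ratio, and using Eq.~(\ref{gap}) for the wrong blocks, gives Eq.~(\ref{cost}).

\textit{Step 2: contours of two replicas.} Define a \emph{periodic state} like a state, but with invariance only under $\ell\Z^a$. Draw $\sigma$ and $\sigma'$ from two periodic states, independently given $\xi$. A \emph{contour} is a connected component of the blocks that fail to be good in at least one replica.

Every regular block of a contour is broken or wrong in at least one replica. Multiply the two bounds (\ref{cost}) and sum over at most $9^{|\Gamma|}$ prescriptions. Given $\xi$, a finite set $\Gamma$ is then a contour with probability at most
\[
\exp\big\{\beta|Q|\,[(o(1)-\gamma)|\Gamma|+(2C+\gamma)N_{\rm irr}]\big\}.
\]
Put $\alpha=\gamma/(8C+4\gamma)$. If $N_{\rm irr}\le\alpha|\Gamma|$ and $\ell$ is large, this is at most $\exp(-\gamma|Q||\Gamma|/2T_{\max})$. Regularity is independent for blocks whose indices agree mod~3. So $N_{\rm irr}>\alpha|\Gamma|$ has probability at most $2^{|\Gamma|}p_\ell^{\alpha|\Gamma|/3^a}$. Averaging over $\xi$,
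\begin{equation}\label{peierls}
\Pr(\Gamma\text{ is a contour})\le u^{|\Gamma|},\qquad u\to0\ \text{ as }\ell\to\infty .
\end{equation}
At most $(3^ae)^n$ connected sets of $n$ blocks contain a given block. The expected number of finite contours whose hull contains a given block is thus at most $\sum_{n\ge1}(2n+1)^a(3^aeu)^n$. Fix $\ell$ so that this is less than $\delta/2$. This also fixes $D_0$.

\textit{Step 3: there are no infinite contours.} Take a cube of $N^a$ blocks. Let $\Gamma_N$ consist of its outer layer of blocks and all blocks joined to that layer, within the cube, by blocks that are not good in both replicas. Repeat Step~1 for a given value $\Gamma$ of $\Gamma_N$. Set $s_0=1$, treat the outer layer like irregular blocks, and pay $e^{2\beta D}$ for each strong bond between $R$ and the exterior. Step~2 then gives
\[
\Pr(\Gamma_N=\Gamma)\le e^{C'N^{a-1}}u^{|\Gamma|},
\]
where $C'$ depends on $\beta$, $D$ and $\ell$ but not on $N$. Since $\Gamma_N$ is connected and contains a corner block, $\E|\Gamma_N|=o(N^a)$. Every block of the cube that lies in an infinite contour belongs to $\Gamma_N$. By periodicity, infinite contours have probability zero.

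\textit{Step 4: classification of states.} Call the blocks lying in no hull of a contour the \emph{sea}. Almost surely each block lies in finitely many hulls. By (H1), every infinite connected set of blocks therefore meets the sea. By (H2), the sea has a single label $s\tau$ for $\sigma$ and a single label $s'\tau$ for $\sigma'$. The label $s\tau$ is shared by all infinite connected sets of blocks that are good for $\sigma$. So $s$ is a periodic function of $(\xi,\sigma)$ alone.

Every periodic state is a mixture of ergodic ones. The components remain Gibbs given $\xi$~\cite{Georgii}, and their $\xi$-marginal is unchanged because it is ergodic. In an ergodic state $s$ is constant.

Take two ergodic states with the same $s$. An infinite self-avoiding path in $G$ visits a block of the sea. By (a) it passes through a large site near that block, where $\sigma_x=\sigma'_x=s\tau_x$. So there is no infinite path of disagreement. Van den Berg's theorem~\cite{vdB} states that two Markov fields with the same specification coincide if independent samples almost surely have no such path. Applied for almost every $\xi$, it shows that the two states are equal.

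There are thus exactly two ergodic periodic states $P^\pm$, and spin reversal exchanges them. Under $P^+$, we have $\sigma_x=\tau_x$ whenever $x$ lies in an infinite cluster and its block lies in the sea. This gives Eq.~(\ref{overlap}). Finally, any translation permutes $P^\pm$, and the sign of the average of $\tau_x\sigma_x$ identifies the image.
\end{proof}

If $\tau=1$, then $P^+$ is a state and $m\ge1-2\rho-\delta$. If $\tau=\eta$, some translation exchanges $P^\pm$, so the only state is $(P^++P^-)/2$ and $m=0$. The magnetization density is constant under $P^+$ by ergodicity. It is preserved by that translation and reversed by spin reversal, so it vanishes. Jensen's inequality gives $q\ge(1-2\rho-\delta)^2$.

To prove the theorem it remains to check, in each model, that unsound sites are rare enough, that $\rho$ is small, and that Eq.~(\ref{gap}) holds with $\tau=1$ in case (i) and $\tau=\eta$ in case (ii).

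\subsection{Block free energy of the hypercubic alloy}

We first check soundness. Take $y,y'$ within distance 3 of $x$, possibly equal, and a geodesic between them. It has at most seven sites. Its translates by unit vectors in $d-6$ unused directions are disjoint. On each of them $\eta$ takes a prescribed constant value with probability at least $(1-c)^7$. Such a translate joins $y$ to $y'$ by strong bonds if they have that value. Hence
\begin{equation}
\Pr(x\text{ is unsound})\le2(z+1)^6\,[1-(1-c)^7]^{d-6},
\end{equation}
and Lemma~\ref{geom} applies for large $d$.

The next lemma identifies the dominant finite clusters. Put $w_x=c$ if $x$ is Cu and $w_x=1-c$ if $x$ is Co.

\begin{lemma}\label{finite}
For each $\zeta>0$ there is $z_0=z_0(c,\zeta)$ with the following property for $z>z_0$. Let $S$ be a connected set of at most three sites. Given the ions on $S$, the probability that all its sites lie in finite clusters is at most $\prod_{x\in S}(w_x+\zeta)^{z-z_0}$.
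\end{lemma}

\begin{proof}
Choose $b$ so that Lemma~\ref{geom} applies to Model I with $d=b+2$, for every $a$. In those lattices, blocks with properties (a)--(c) are finitely dependent and have probability close to one, so they percolate. By (b) and (c), infinite clusters with both values of $\eta$ then exist. Changing finitely many ions shows that a given site has a prescribed $\eta$ and lies in an infinite cluster with probability at least some $\theta>0$. Choose $n$ with $(1-\theta)^n\le\zeta$.

Set aside two infinite directions of $G$ and the at most two directions in which the sites of $S$ differ. Let $L$ be the subgroup generated by those two infinite directions and $b$ further directions. Allot to each $x\in S$ its own set $A_x$ of $n$ further directions. At least $d-b-3n-4$ directions remain.

For $x\in S$ and a unit vector $v=\pm e_i$ in a remaining direction, examine the site $x+v$ and the cosets $x+v+e_k+L$, $k\in A_x$. These sets are disjoint for different pairs $(x,v)$, and they avoid $S$. The site $x$ lies in an infinite cluster if $x+v$ is of the other species and some $x+v+e_k$ has sign $\eta_x$ and lies in an infinite cluster of its coset. This trial fails with probability at most $w_x+\zeta$. The trials are independent, so we may take $z_0=2(b+3n+4)$.
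\end{proof}

Call a Cu--Cu bond \emph{clean} if its ends lie in finite clusters and all their other neighbors lie in infinite clusters. Let $n_3$ be the mean fraction of clean bonds. Among the bonds with both ends in finite clusters, the others are Co--Co bonds, with mean fraction $n_4$, or Cu--Cu bonds, with mean fraction $n_5$.

Since $c>1/2$, we can choose $\zeta$ with $1-c+\zeta<c$ and $(c+\zeta)^3<c^2$. Lemma~\ref{finite} gives, as $d\to\infty$,
\begin{equation}
\rho\to0,\qquad n_4\le(1-c+\zeta)^{2(z-z_0)}=o(c^{2z}),\qquad n_5\le2z(c+\zeta)^{3(z-z_0)}=o(c^{2z}).
\end{equation}
In particular $n_1\to(1-c)^2$ and $n_2\to c^2$, so $M/j$ stays bounded. The ends of a clean bond have no Co neighbor, so the $2z$ sites equal or adjacent to them are all Cu. Conversely, if these $2z$ sites are Cu, both ends are clusters by themselves. Therefore
\begin{equation}
c^{2z}-n_5\le n_3\le c^{2z}.
\end{equation}

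Let $N_1,\dots,N_5$ count the corresponding bonds in $Q$, with ``finite'' replaced by ``loose'' and ``infinite'' by ``fixed''. The fraction of sites for which the two descriptions differ tends to zero in mean. By the ergodic theorem, $2N_i/(z|Q|)\to n_i$ in probability.

We now compare $Y_Q(1)$ with $Y_Q(\eta)$. Write $s=1$ for the first pattern and $s=-1$ for the second. Delete the $N_4+N_5$ bonds. Each deletion changes $\ln Y_Q$ by at most $\beta|J_{xy}|$. The sum then factorizes as follows.

Every weak bond joins opposite values of $\eta$, so the bonds between fixed sites give $\exp[\beta s(MN_1-jN_2)]$. A loose cluster that is not part of a clean bond is coupled only to fixed spins of one common value. It gives a factor independent of $s$. For a clean bond $xy$, let $h$ and $h'$ be the common values of the other neighbors of $x$ and of $y$. Then $hh'=s$, and the bond gives
\begin{equation}\label{pair}
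\sum_{\sigma_x,\sigma_y}e^{-K\sigma_x\sigma_y-(z-1)K(h\sigma_x+h'\sigma_y)}
=4\cosh K\cosh^2\!\big((z-1)K\big)\,\big[1-s\tanh(K\Phi)\big].
\end{equation}
Consequently, at every temperature,
\begin{equation}\label{block}
\left|\frac1{2\beta}\ln\frac{Y_Q(1)}{Y_Q(\eta)}-\big(MN_1-jN_2-j\Phi N_3\big)\right|\le MN_4+jN_5 .
\end{equation}
Insert Eq.~(\ref{kappa}) and the estimates above. With probability tending to one as $\ell\to\infty$,
\begin{equation}
\frac1{\beta|Q|}\ln\frac{Y_Q(1)}{Y_Q(\eta)}=zjc^{2z}\,[\kappa-\Phi(T)+\Delta],\qquad|\Delta|\le\varepsilon/2,
\end{equation}
simultaneously for all $T$ and $0<\kappa<1$, provided that $d\ge d_0(c,\varepsilon)$. This is Eq.~(\ref{gap}) in both cases, with $\gamma=\varepsilon zjc^{2z}/2$. The theorem is proved for Model I.

\subsection{Block free energy of the triangular bilayer}

A site is sound if all sites within distance 10 are Co. So Lemma~\ref{geom} applies for small $c$. A Co site in a finite cluster is surrounded in its layer by a Cu circuit of some length $n\ge6$, and there are at most $n6^n$ such circuits. This event has probability $O(c^5)$, even when one other site is conditioned to be Cu. Each Cu site is a cluster by itself, so $\rho=O(c)$.

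Call an interplanar Cu--Cu bond clean if the twelve intraplanar neighbors of its ends are fixed. As $\ell\to\infty$, the $|Q|/2$ interplanar bonds of $Q$ divide as follows.
\begin{itemize}
\item A fraction $1-O(c)$ join two fixed Co sites.
\item A fraction $c^2-O(c^3)$ are clean Cu--Cu bonds.
\item A fraction $O(c^3)$ are other Cu--Cu bonds.
\item The remaining fraction $O(c)$ have couplings at most $c^2j$.
\end{itemize}
Deleting the last two classes changes $\ln Y_Q$ by $O(\beta jc^3|Q|)$. Each bond of the first class gives $e^{\beta s\kappa c^2j}$. Each clean bond gives the right side of Eq.~(\ref{pair}) with $z=7$. What remains is one factor for each layer, and it is unchanged when that layer is reversed. Hence, with probability tending to one,
\begin{equation}
\frac1{\beta|Q|}\ln\frac{Y_Q(1)}{Y_Q(\eta)}=jc^2\,[\kappa-\Phi(T)+O(c)],
\end{equation}
uniformly in $T$ and the allowed couplings. For small $c$ this is Eq.~(\ref{gap}) with $\gamma=\varepsilon jc^2/2$. The proof of the theorem is complete.

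\section{\label{dis}DISCUSSION}

\subsection{Origin of the reentrance}

The strong bonds form two rigid networks. For $\kappa>0$ their direct contacts favor parallel alignment, with an energy that does not depend on $T$. A pair of loose Cu spins between the networks is frustrated when they are parallel and unfrustrated when they are antiparallel. The pair has little effect for $T\gg zj$, but it reverses the balance as it freezes.

Competition between a direct bond and a path through intermediate spins is an old idea. It underlies Syozi's decorated lattices~\cite{Syozi}, Slonczewski's loose-spin model of magnetic multilayers~\cite{Slonczewski}, and Pei's construction~\cite{Pei}. In the alloy, the random placement of the ions supplies the intermediate spins, and Lemma~\ref{finite} controls all the competing local arrangements.

The condition $c>1/2$ in Model I is natural. The substitution $\sigma_x\to\eta_x\sigma_x$ reverses every weak coupling and exchanges $Y_Q(1)$ with $Y_Q(\eta)$. After renaming the species, it maps the model at $c$ to the model at $1-c$. The Proposition then gives the opposite sequence for $c<1/2$, with the ferromagnet lying below the frozen phase. In this regime it is the antiferromagnetic species that must be in the majority for reentrance to occur.

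\subsection{Nature of the low-temperature phase}

In Model I the frozen spins follow $\pm(-1)^x\xi_x$ at all but a small fraction of sites. This is order of the Mattis type~\cite{Mattis}. The pattern has a staggered moment $2c-1$. The rest of its weight, $4c(1-c)$, is uncorrelated from site to site, so for $c$ near $1/2$ almost the whole frozen moment is random. In Model II the two layers are antiparallel. In both cases we find just one pair of phases, and no replica symmetry breaking is claimed.

\subsection{Comparison with stage-2 Cu$_{0.93}$Co$_{0.07}$Cl$_2$ GIC}

The exchange constants estimated in Ref.~\cite{SS} are $J(\text{Co--Co})=7.73$~K, $J(\text{Cu--Co})=36.5$~K and $J(\text{Cu--Cu})=-33.6$~K. Our models have the same signs and the same kind of disorder. Model I includes the concentration $c=0.93$, and Model II has the triangular layers. The theorem shows that these ingredients can remove the magnetization on cooling in equilibrium, with no appeal to slow dynamics.

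It is not a quantitative theory of the compound. Our spins are Ising spins, and the magnitudes of the couplings differ from the measured ones. We have not evaluated $d_0$, $c_0$ or $D_0$. In Model I the reentrant interval of $M/j$ has relative width of order $c^{2z}$, although in Model II it covers nearly all of $0<J'(\text{Co--Co})<c^2j$. The single triangular layer, the simple cubic lattice, and the measured critical exponents are not treated.

\section{CONCLUSION}

We have proved that the nearest-neighbor site-random Ising alloy with the exchange signs of Cu$_c$Co$_{1-c}$Cl$_2$ GIC can be paramagnetic, ferromagnetic and frozen without magnetization at successively lower temperatures. This holds on hypercubic lattices of large dimension for every $1/2<c<1$, and on a triangular bilayer for small $c$. The magnetization falls from nearly its saturation value to exactly zero. The phase boundary is asymptotically $\kappa=\Phi(T)$, which for large coordination number gives the reentrant transition temperature in Eq.~(\ref{TR}).

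\end{document}
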